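# The direction and the final chamber of a reduced random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam showed that a random walk on the alcoves of an affine Weyl group which never recrosses a hyperplane has one of finitely many asymptotic directions. A Markov chain on the finite Weyl group determines both the directions and their probabilities. We give a short proof of these results from two deterministic observations. Seen from its final Weyl chamber, the walk obeys the transition rule of the finite chain from the very first step; this gives the directions. Deleting the first step changes the position of the walk by at most one reflection; this gives the probabilities.

## 1. Introduction

Let $R$ be an irreducible root system spanning a Euclidean space $V$, with Weyl group $W$, affine Weyl group $\hat W$ and highest root $\theta$. Further notation is fixed in Section 2.1.

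### 1.1. The reduced random walk

The *reduced random walk* $X=(X_0,X_1,\ldots)$ of Lam [8] begins in the fundamental alcove. It leaves each alcove through a wall chosen uniformly among those whose hyperplane it has not yet crossed. Write $v(A)$ for the unit vector in the direction of the center of an alcove $A$.

**Theorem 1** (Lam [8, Theorem 1]). *There is a unit vector $\psi\in V$ such that, almost surely, $v(X_N)$ converges to a point of $W\cdot\psi$.*

### 1.2. The Markov chain on $W$

Lam describes the limit by means of a Markov chain on $W$, which we recall in Section 3.1. Let $\zeta$ be its invariant distribution, let $r=\dim V+1$, and put
$$
\mu=\frac1r\sum_{z\in W:\ \ell(r_\theta z)>\ell(z)}\zeta(z)\,z^{-1}\theta^\vee .
$$
Let $C$ be the open fundamental chamber and let $C_w=w^{-1}C$. We write $X\in C_w$ if $X_N\subset C_w$ for all large $N$.

**Theorem 2** (Lam [8, Theorem 2]).

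1. *The vector $\mu$ lies in $C$, and Theorem 1 holds with $\psi=\mu/|\mu|$. Almost surely on the event $X\in C_w$, the limit is $w^{-1}\psi$.*
2. *For every $w\in W$ we have $\operatorname{Prob}(X\in C_w)=\zeta(w^{-1}w_0)$.*

In type $A$, the vector $\psi$ was computed by Ayyer and Linusson [1].

### 1.3. Earlier proofs and the present one

The proof of Theorem 1 in [8] starts with an auxiliary walk confined to $C$. That walk is projected to $W$ using a characterization of affine Grassmannian elements and a case analysis of affine roots. Irreducibility of the projected chain is quoted from [6], and the conclusion is transferred to $X$ by conditioning on the final chamber. The chamber probabilities need a second argument. It combines an anti-involution of the $0$-Hecke algebra with the joint limit law of the chamber and the type of an alcove, and then solves a functional equation.

Defant [3] proves analogues of both theorems for random billiard trajectories. Bufetov and Pahuja [2] treat a $q$-deformation in type $A$, which they couple to a finite chain after a random time.

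Our proof needs no confined walk, root case analysis, conditioning or Hecke algebra. Its only inputs are the elementary geometry of alcoves and the ergodic theorem for finite Markov chains.

- Lemma 1 projects $X$ itself to $W$, from time zero. It also yields irreducibility, and the fact that $\psi$ lies on no wall of $C$, which is used in [8] without a separate proof.
- Lemma 3 compares the walks with and without the first step. It shows that the law of the final chamber, after relabeling, satisfies the equation that defines $\zeta$.

Both steps have antecedents. The geometry behind Lemma 1, in which walls are oriented by a chamber at infinity, is familiar from the theory of alcove walks [5, 6], and the proof of irreducibility in [6] also uses alcove walks. The idea of deleting the first step to get a stationarity equation is classical for random walks on groups. Defant and Lee [4, Section 4] applied it to reduced walks in hyperbolic triangle groups, with the same folding maps that we use in Section 4. They rely on Matsumoto's theorem and the Demazure product. We avoid both by evaluating the folding maps on a facet of the fundamental alcove.

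## 2. Alcoves and reduced walks

### 2.1. Affine Weyl groups

The facts in this subsection are standard; see [7, Chapters 1 and 4, and Section 5.7].

Let $\alpha_i$ ($i\in I$) be the simple roots, and let $R^+$ and $R^-$ be the positive and negative roots. The positive roots are those which pair positively with the points of
$$C=\{q\in V:\langle q,\alpha_i\rangle>0\text{ for all }i\in I\}.$$
The group $W$ permutes the chambers simply transitively. Its longest element $w_0$ is an involution exchanging $R^+$ and $R^-$. If $r_\alpha$ is the reflection in $\alpha\in R^+$ and $z\in W$, then
$$
\ell(r_\alpha z)>\ell(z)\iff z^{-1}\alpha\in R^+. \tag{1}
$$

Put $\hat I=I\cup\{0\}$ and $\alpha_0=-\theta$, so that $|\hat I|=r$. Define affine functions
$$a_i(q)=\langle q,\alpha_i\rangle\quad(i\in I),\qquad a_0(q)=\langle q,\alpha_0\rangle+1.$$
Let $s_i$ be the reflection in $H_i=\{a_i=0\}$, so that $a_i\circ s_i=-a_i$. These reflections generate $\hat W$, the semidirect product of $W$ with the translations by the coroot lattice $Q^\vee$. We write $\bar x\in W$ for the linear part of $x\in\hat W$. Thus $\bar s_0=r_\theta$ and $s_0(0)=\theta^\vee$, while $s_i$ is linear for $i\in I$.

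By a *hyperplane* we always mean a set $\{q:\langle q,\alpha\rangle=k\}$ with $\alpha\in R$ and $k\in\mathbb Z$. The hyperplanes cut $V$ into open *alcoves*. The group $\hat W$ permutes the hyperplanes and acts simply transitively on the alcoves. The fundamental alcove
$$A^\circ=\{q: a_i(q)>0\text{ for all }i\in\hat I\}$$
is a simplex with a vertex at $0$. As in [8], we put $A_x=x^{-1}A^\circ$. Each function $a_i\circ x$ is positive on $A_x$ and vanishes on the wall between $A_x$ and $A_{s_ix}$.

### 2.2. The delayed walk

A sequence of *letters* $i_1,i_2,\ldots\in\hat I$ drives a walk $A_{x_0},A_{x_1},\ldots$ with $x_0=\mathrm{id}$. At time $N$ the walk crosses the wall $\{a_{i_N}\circ x_{N-1}=0\}$ if it has not crossed that hyperplane before. Otherwise it stays where it is.

The hyperplanes already crossed are those separating the current alcove from $A^\circ$. So the walk moves exactly when $a_{i_N}\circ x_{N-1}$ is positive on $A^\circ$. Whether or not it moves, we have
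$$
x_N\in\{x_{N-1},\,s_{i_N}x_{N-1}\}\qquad\text{and}\qquad a_{i_N}\circ x_N<0\ \text{ on }A^\circ. \tag{2}
$$

Some move is always available, because the $a_i$ are never all negative at one point: if $a_i(q)<0$ for all $i\in I$, then $a_0(q)>1$. Hence, when the letters are independent and uniform, the walk almost surely moves infinitely often, and erasing its pauses gives $X$. It therefore suffices to prove the theorems for this *delayed walk*, which is also used in [8].

Only finitely many hyperplanes pass through $0$, and each is crossed at most once. So the walk eventually stays in one chamber. We denote this *final chamber* by $C_u$, where $u\in W$ depends on the letters.

## 3. The asymptotic direction

### 3.1. The finite chain

For $i\in\hat I$ and $z\in W$, let $f_i(z)$ be the unique element with
$$
f_i(z)\in\{z,\,\bar s_iz\}\qquad\text{and}\qquad f_i(z)^{-1}\alpha_i\in R^+. \tag{3}
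$$
By (1), the map $f_i$ with $i\in I$ replaces $z$ by $s_iz$ exactly when this lowers the length. The map $f_0$ replaces $z$ by $r_\theta z$ exactly when this raises the length. Thus the Markov chain of [8, Section 3.1] moves from $z$ to $f_i(z)$, with $i$ uniform in $\hat I$.

### 3.2. The walk seen from its final chamber

**Lemma 1.** *Take any sequence of letters, and suppose that $A_{x_M}\subset C_w$. Then the elements $z_N=\bar x_Nw^{-1}$ satisfy $z_N=f_{i_N}(z_{N-1})$ for $1\le N\le M$.*

*Proof.* The function $b=a_{i_N}\circ x_N$ is negative on $A^\circ$ by (2), so $b(0)\le0$. It is positive on $A_{x_N}$, and hence on $A_{x_M}$, since no hyperplane is crossed twice. For $q\in A_{x_M}$ we therefore have
$$
0<b(q)-b(0)=\langle \bar x_Nq,\alpha_{i_N}\rangle=\langle wq,\,z_N^{-1}\alpha_{i_N}\rangle .
$$
As $wq\in C$, the root $z_N^{-1}\alpha_{i_N}$ is positive. Also $z_N\in\{z_{N-1},\bar s_{i_N}z_{N-1}\}$ by (2). These are the two conditions in (3). ∎

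**Proposition 1.** *The chain on $W$ is irreducible.*

*Proof.* Every state leads to $\mathrm{id}$ by steps that lower the length. Conversely, given $z\in W$, choose $\lambda\in Q^\vee$ so that $z^{-1}A^\circ+\lambda\subset C$. This alcove is $A_x$ for some $x$ with $\bar x=z$. A generic line segment from $A^\circ$ to $A_x$ crosses hyperplanes one at a time and none twice, so $x=x_M$ for suitable letters. Lemma 1 with $w=\mathrm{id}$ gives $z=f_{i_M}\cdots f_{i_1}(\mathrm{id})$. ∎

### 3.3. Proof of Theorem 1

From now on the letters are independent and uniform. We use the ergodic theorem in the following form [9, Sections 1.7 and 1.10]. A finite irreducible Markov chain has a unique invariant distribution, which is strictly positive. From any initial distribution, the limiting frequency of visits to each state almost surely equals its invariant probability. In particular, $\zeta$ is well defined and strictly positive.

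**Lemma 2.** *Put $z_N=\bar x_Nu^{-1}$. Almost surely, each pair $(z,i)\in W\times\hat I$ occurs in the sequence $(z_{N-1},i_N)_{N\ge1}$ with limiting frequency $\zeta(z)/r$.*

*Proof.* For a fixed $y\in W$, the pairs $(f_{i_{N-1}}\cdots f_{i_1}(y),\,i_N)$ form an irreducible Markov chain on $W\times\hat I$ with invariant distribution $(z,i)\mapsto\zeta(z)/r$. They almost surely have the stated frequencies. Since $W$ is finite, this holds almost surely for all $y$ at once. It therefore holds for $y=u^{-1}$, even though $u$ depends on the letters. By Lemma 1, applied for all large $M$, this choice of $y$ gives the sequence $(z_{N-1},i_N)$. ∎

*Proof of Theorem 1 and Theorem 2(1).* We follow the vertex $\lambda_N=x_N^{-1}(0)$ of $A_{x_N}$. It changes only when $x_N=s_0x_{N-1}$, and then
$$\lambda_N-\lambda_{N-1}=\bar x_{N-1}^{-1}\theta^\vee=u^{-1}z_{N-1}^{-1}\theta^\vee .$$
The walk moves at time $N$ exactly when $z_N\ne z_{N-1}$. So, by Lemma 1, this change occurs exactly when $i_N=0$ and $\ell(r_\theta z_{N-1})>\ell(z_{N-1})$. Summing the increments and using Lemma 2, we get
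$$
\lambda_N/N\longrightarrow u^{-1}\mu\qquad\text{almost surely.} \tag{4}
$$

To see that $\mu\in C$, fix $j\in I$. Since $f_j(s_j)\ne s_j$, the walk crosses a new hyperplane whenever $(z_{N-1},i_N)=(s_j,j)$. This hyperplane has normal $\bar x_{N-1}^{-1}\alpha_j=-u^{-1}\alpha_j$, so it has the form $\{q:\langle uq,\alpha_j\rangle=k\}$ with $k\in\mathbb Z$. For large $N$ we have $uA_{x_N}\subset C$, and a hyperplane of this form can separate $A^\circ$ from $A_{x_N}$ only if $0\le k\le\langle u\lambda_N,\alpha_j\rangle$. Hence the pair $(s_j,j)$ occurs at most $\langle u\lambda_N,\alpha_j\rangle+1$ times up to time $N$. Dividing by $N$ and using Lemma 2 and (4) gives
$$\langle\mu,\alpha_j\rangle\ge\zeta(s_j)/r>0 .$$

Thus $\mu\in C$, and in particular $\mu\neq0$. The center of $A_{x_N}$ is at bounded distance from $\lambda_N$, so (4) gives $v(A_{x_N})\to u^{-1}\mu/|\mu|$. ∎

Lam also considers the reduced walk $Y$ which is forbidden to leave $C$, and deduces his limit shape for $n$-cores from its direction [8, Section 5.2]. We do not need $Y$, but the same argument covers it.

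**Corollary 1.** *Almost surely, $v(Y_N)\to\psi$.*

*Proof.* Define $y_N$ like $x_N$, except that the walk also pauses at walls through $0$. Then $b=a_{i_N}\circ y_N$ is either negative on $A^\circ$ or zero at $0$, so $b(0)\le0$. Moreover $b$ is positive on $A_{y_N}\subset C$. The inequality in the proof of Lemma 1, with $w=\mathrm{id}$, gives $\bar y_N=f_{i_N}(\bar y_{N-1})$. As in (4), it follows that $y_N^{-1}(0)/N\to\mu\ne0$ almost surely. Erasing the pauses gives the claim. ∎

## 4. The law of the final chamber

### 4.1. Deleting the first letter

Let $x'_N$, $\lambda'_N$ and $u'$ be defined like $x_N$, $\lambda_N$ and $u$, but from the letters $i_2,i_3,\ldots$.

**Lemma 3.** *For every $N\geq 0$ we have $x_{N+1}\in\{x'_N,\ x'_Ns_{i_1}\}$.*

*Proof.* Let $F_i$ fold $V$ along $H_i$: it is the continuous map equal to the identity where $a_i\le0$ and to $s_i$ where $a_i\ge0$. By (2), $x_Nq=F_{i_N}(x_{N-1}q)$ for $q\in A^\circ$, and by continuity also for $q$ in the closure of $A^\circ$. For such $q$,
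$$
x_{N+1}q=F_{i_{N+1}}\cdots F_{i_2}F_{i_1}(q),\qquad x'_Nq=F_{i_{N+1}}\cdots F_{i_2}(q).
$$
Now $F_{i_1}$ fixes $H_{i_1}$ pointwise. Hence $(x'_N)^{-1}x_{N+1}$ fixes pointwise the facet of $A^\circ$ lying in $H_{i_1}$. The only isometries of $V$ that do so are $\mathrm{id}$ and $s_{i_1}$. ∎

### 4.2. Stationarity

*Proof of Theorem 2(2).* Write $j=i_1$. Lemma 3 gives $\lambda_{N+1}\in\{\lambda'_N,\,s_j\lambda'_N\}$. Dividing by $N$ and applying (4) to both walks, we find that almost surely $u^{-1}\mu$ equals $u'^{-1}\mu$ or $\bar s_ju'^{-1}\mu$. Since $\mu\in C$ has trivial stabilizer in $W$,
$$u^{-1}w_0\in\{u'^{-1}w_0,\ \bar s_ju'^{-1}w_0\}.$$

The first step crosses $H_j$, so $a_j(\lambda_N)\le0$ for all $N\ge1$. By (4), $\langle\mu,u\alpha_j\rangle\le0$. Hence $u\alpha_j\in R^-$, that is,
$$(u^{-1}w_0)^{-1}\alpha_j\in R^+ .$$

By (3), the last two displays say that
$$
u^{-1}w_0=f_{i_1}(u'^{-1}w_0)\qquad\text{almost surely.} \tag{5}
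$$
But $u'$ is independent of $i_1$ and has the same law as $u$. So the law of $u^{-1}w_0$ is invariant for the chain on $W$, and therefore equals $\zeta$. ∎

**Remark 1.** Equation (5) explains why $\zeta$ appears in both parts of Theorem 2. The direction is a time average along the forward compositions $f_{i_N}\cdots f_{i_1}$, while the chamber is the limit of the backward compositions $f_{i_1}\cdots f_{i_N}$.

Indeed, a composition of all the $f_i$ with $i\in I$ fixes $\mathrm{id}$ and shortens every other element, so its $\ell(w_0)$-th power is a constant map. The corresponding block of letters almost surely occurs, and from then on $f_{i_1}\cdots f_{i_N}$ is constant. By iterating (5), its value is $u^{-1}w_0$. Thus $u^{-1}w_0$ is exactly the sample from $\zeta$ produced by Propp and Wilson's coupling from the past [10].

## References

[1] A. Ayyer and S. Linusson, Correlations in the multispecies TASEP and a conjecture by Lam. *Trans. Amer. Math. Soc.* **369** (2017), 1097–1125.

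[2] A. Bufetov and N. Pahuja, Periodic ASEP and random walks on affine Hecke algebra. arXiv:2609.10358 (2026).

[3] C. Defant, Random combinatorial billiards and stoned exclusion processes. arXiv:2406.07858 (2024).

[4] C. Defant and M. Lee, Reduced random walks in the hyperbolic plane‽ arXiv:2504.19367 (2025).

[5] M. Graeber and P. Schwer, Shadows in Coxeter groups. arXiv:1807.08605 (2018).

[6] F. Hivert, A. Schilling and N. M. Thiéry, Hecke group algebras as quotients of affine Hecke algebras at level 0. *J. Combin. Theory Ser. A* **116** (2009), 844–863.

[7] J. E. Humphreys, *Reflection Groups and Coxeter Groups*. Cambridge Univ. Press, 1990.

[8] T. Lam, The shape of a random affine Weyl group element and random core partitions. *Ann. Probab.* **43** (2015), 1643–1662.

[9] J. R. Norris, *Markov Chains*. Cambridge Univ. Press, 1997.

[10] J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** (1996), 223–252.
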